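\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lp}{L(p,q)}

\title{On almost-concordances in lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Celoria's theorem that each lens space $L(p,1)$ contains infinitely many almost-concordance classes of nullhomologous knots. The knots are cut out by the complex curves $w=z^{pn}$, and a single intersection number in $S^4$ tells them apart. The argument needs no diagrams and no case distinctions, and applies to every $L(p,q)$.
\end{abstract}
\maketitle

\section*{Introduction}

Two knots in a $3$-manifold are \emph{almost-concordant} if they become concordant once a suitable local knot is tied in each. In $S^3$ this relation has only one class. The main theorem of Celoria's paper \cite[Thm.~1]{celoria} states that in $L(p,1)$, for $p\ge 2$, nullhomologous knots already fall into infinitely many classes.

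The aim of this note is to derive that theorem directly from the vanishing of $H_2(S^4;\Z)$. It is the case $q=1$ of the following statement:

\begin{thm}\label{thm:main}
Let $p\ge 2$ and let $q$ be coprime to $p$. There is a sequence $K_0,K_1,K_2,\ldots$ of nullhomotopic, hence nullhomologous, knots in $\lp$, no two of which are almost-concordant.
\end{thm}

The knot $K_n$ is the projection of the circle in which the curve $w=z^{pn}$ meets $S^3\subset\C^2$. An almost-concordance from $K_m$ to $K_n$ would produce two $2$-spheres in $S^4$ with intersection number $\pm pm\pm pn$, and this forces $m=n$.

The original proof uses $\tau$-invariants from knot Floer homology, computations in grid homology and a cabling formula. Classical proofs were found soon afterwards, in fact for all closed oriented $3$-manifolds other than $S^3$, so the statement of Theorem~\ref{thm:main} is not new. Yildiz \cite{yildiz} uses Schneiderman's invariant \cite{schneiderman}, which is built on Wall's self-intersection number. Friedl, Nagel, Orson and Powell \cite{FNOP} use covering links. See \cite{NOPP} and \cite{stees} for other homotopy classes.

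The simplest earlier proof we know of, and the closest to ours, is the one for spherical space forms in \cite[Sec.~8]{FNOP}. It constructs a sequence of knots from an element $g$ of the fundamental group, and determines the linking numbers among their lifts to $S^3$, with a separate case when $g$ has order two. It then compares the resulting sets of linking numbers, using their invariance under concordance and local knotting.

The idea of comparing a lift with its translates is taken from there, and the underlying obstruction is the same (Remark~\ref{rmk:linking}). The simplification comes from the choice of knots. All their lifts, together with disks that they bound, are given by the single formula~\eqref{eq:translates}. Thus there is no covering link to work out, order two is not special, and only one pair of lifts has to be considered. Nothing is quoted beyond the lifting criterion for covering spaces and the basic properties of intersection numbers.

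\section{Definitions}\label{sec:defi}

Knots are smooth, and lie in a closed, connected, oriented $3$-manifold $Y$. Two knots are \emph{concordant} if they cobound a smooth, properly embedded annulus running from one end of $Y\times[0,1]$ to the other.

\begin{defi}[\cite{celoria}]
Knots $K,K'\subset Y$ are \emph{almost-concordant} if $K\# J$ is concordant to $K'\# J'$ for some knots $J,J'\subset S^3$.
\end{defi}

We will only use the following consequence, in which orientations and smoothness are forgotten. It is a weak form of the relation between almost-concordance and $PL$-concordance due to Rolfsen \cite{rolfsen} and Levine (see \cite[Sec.~1]{celoria}). The proof is the old trick of pulling a knot tight.

\begin{lemma}\label{lem:annulus}
If $K$ and $K'$ are almost-concordant, there is a topologically embedded annulus $A\subset Y\times[0,1]$ with
$$\partial A=A\cap\left(Y\times\{0,1\}\right)=\left(K\times\{0\}\right)\cup\left(K'\times\{1\}\right).$$
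\end{lemma}

\begin{proof}
Such annuli can be reversed and stacked, and a concordance is one of them, so it is enough to join $K$ to $K\# J$. Take a chart $\R^3\subset Y$ meeting $K$ in the line $j_0(x)=(x,0,0)$. Then $K\# J$ is obtained by replacing $j_0$ with an embedding $j_1\colon\R\to\R^3$ that agrees with $j_0$ for $|x|\ge1$. For $0<t\le 1$ the embeddings $j_t(x)=t\,j_1(x/t)$ also agree with $j_0$ for $|x|\ge 1$. They converge uniformly to $j_0$ as $t\to0$, since $|j_t-j_0|\le t\max|j_1-j_0|$. The trace $(x,t)\mapsto(j_t(x),t)$, extended as a product over the rest of $K$, is the required annulus.
\end{proof}

\section{An explicit family}\label{sec:family}

Let $B=\{(z,w)\in\C^2 : |z|^2+|w|^2\le 2\}$ and $S^3=\partial B$. Put
$$T(z,w)=(\zeta z,\zeta^q w),\qquad \zeta=e^{2\pi i/p}.$$
Then $T$ generates a free action of $\Z/p\Z$ on $S^3$, with quotient map $\pi\colon S^3\to\lp$.

For $n\ge0$ consider the properly embedded disk
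$$D_n=\{w=z^{pn},\ |z|\le1\}\subset B.$$
Since $\zeta^{p}=1$, its translates are
\begin{equation}\label{eq:translates}
T^kD_n=\{w=\zeta^{kq}z^{pn},\ |z|\le 1\}.
\end{equation}
For $k=0,\ldots,p-1$ the coefficients $\zeta^{kq}$ are distinct, so these $p$ disks are pairwise disjoint away from the origin. In particular $\pi$ embeds $\partial D_n$, and
$$K_n=\pi(\partial D_n)$$
is a knot in $\lp$. It is nullhomotopic because it lifts to a loop in $S^3$.

Consecutive translates have intersection number
\begin{equation}\label{eq:count}
T^kD_n\cdot T^{k+1}D_n=pn.
\end{equation}
Indeed, after shifting the first graph by a small $\varepsilon\ne0$ in the $w$-direction, the intersections correspond to the $pn$ simple roots of $\zeta^{kq}(\zeta^q-1)z^{pn}=\varepsilon$, and transverse intersections of complex curves are positive.

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Suppose that $K_m$ and $K_n$ are almost-concordant, and join them by an annulus $A$ as in Lemma~\ref{lem:annulus}. As $K_m$ is nullhomotopic, $A$ lifts to an annulus $\widetilde A\subset S^3\times[0,1]$ starting at $\partial D_m$. Its other end is a lift of $K_n$, so it is $\partial(T^kD_n)$ for some $k$. Moreover $\widetilde A\cap T\widetilde A=\emptyset$, because $\widetilde A$ projects injectively, while $x$ and $Tx$ are always distinct points with the same projection.

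Cap off $S^3\times[0,1]$ with a copy of $B$ at each end. The resulting $4$-sphere contains the two $2$-spheres
$$\Sigma=D_m\cup\widetilde A\cup T^kD_n,\qquad \Sigma'=TD_m\cup T\widetilde A\cup T^{k+1}D_n,$$
which can meet only at the centres of the two balls.\footnote{The spheres are smooth near the centres. Outside small neighbourhoods of the centres each is at positive distance from the other, so approximating them there by smooth maps creates no new intersections.} Orient them arbitrarily. Since $H_2(S^4;\Z)=0$, Equation~\eqref{eq:count} gives
$$0=\Sigma\cdot\Sigma'=\pm pm\pm pn.$$
As $m,n\ge0$, we conclude that $m=n$.
\end{proof}

\section{Final remarks}

We close with some comments on the origin and the reach of the argument.

\begin{rmk}\label{rmk:linking}
The integer in Equation~\eqref{eq:count} is the linking number of two lifts of $K_n$, so it is one of the invariants of \cite{FNOP}. Capping off to $S^4$ is the standard way to prove that linking numbers are preserved by concordance. The knots themselves have appeared in another context: for $n\ge1$ the preimage of $K_n$ is the torus link $w^p=z^{p^2n}$, so $K_n$ is among the algebraic knots in lens spaces studied by Horvat \cite{horvat}.
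\end{rmk}

\begin{rmk}
The same disks also give the result of \cite{FNOP} for any spherical space form $S^3/G$, where $G\subset SO(4)$ is finite, non-trivial and acts freely. In suitable orthonormal coordinates, $G$ contains an element $T$ as in Section~\ref{sec:family}. Perturb each $D_n$ slightly, so that its boundary projects to an embedded knot $K_n\subset S^3/G$; this preserves $D_n\cdot TD_n=pn$. If $K_m$ and $K_n$ are almost-concordant, the proof above gives $pm=\pm\, gD_n\cdot TgD_n$ for some $g\in G$. Hence each class contains at most $|G|$ terms of the sequence.
\end{rmk}

\begin{rmk}
The annulus $A$ was not required to be smooth, or even locally flat. So the knots $K_n\subset\lp$ remain distinct under topological almost-concordance, and under $PL$-concordance. For the same reason the method cannot detect the difference between the smooth and topological categories found in \cite{NOPP}. Nor does it recover the bound on the $PL$-genus proved in \cite{celoria}, since a surface of positive genus need not lift to $S^3\times[0,1]$.
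\end{rmk}

\end{document}
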